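\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\LE{{\rm E}}
\newcommand\LF{{\rm F}}
\newcommand\LG{{\rm G}}
\newcommand\fa{\mathfrak a}
\newcommand\fc{\mathfrak c}
\newcommand\fd{\mathfrak d}
\newcommand\fe{\mathfrak e}
\newcommand\ff{\mathfrak f}
\newcommand\fh{\mathfrak h}
\newcommand\fk{\mathfrak k}
\newcommand\fl{\mathfrak l}
\newcommand\fm{\mathfrak m}
\newcommand\fq{\mathfrak q}
\newcommand\ft{\mathfrak t}
\newcommand\fz{\mathfrak z}
\newcommand\fso{\mathfrak{so}}
\newcommand\fsu{\mathfrak{su}}
\newcommand\fsp{\mathfrak{sp}}
\newcommand\ip[2]{\langle #1,#2\rangle}

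\begin{document}

\title[Polar actions on exceptional groups]
{Polar actions on exceptional compact Lie groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Kollross: a polar action with orbits of
positive dimension on $\LE_6$, $\LE_7$, $\LE_8$, $\LF_4$ or $\LG_2$ is
hyperpolar, and the acting group is a symmetric subgroup if the cohomogeneity
exceeds two. Flatness of the sections follows from a direct Lie algebra
computation, which uses no classification and applies to every simple compact
Lie group of rank at least two.
\end{abstract}

\maketitle


\section*{Introduction}

Let $L$ be a connected simple compact Lie group with a biinvariant metric. A
closed subgroup $H\subseteq L\times L$ acts isometrically on $L$ by
\begin{equation}\label{Action}
(h_1,h_2)\cdot g=h_1\,g\,h_2^{-1}.
\end{equation}
A {\em section} is a connected immersed submanifold that meets all orbits, and
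always orthogonally. The action is {\em polar} if it has a section and {\em
hyperpolar} if it has a flat one. A subalgebra is {\em symmetric} if it is the
fixed point set of an involutive automorphism, and a closed subgroup is
symmetric if its Lie algebra is. Our aim is a new proof of the main theorem
of~\cite{exc}.

\begin{theorem}[Kollross]\label{ThmMain}
Let $L$ be of type $\LE_6$, $\LE_7$, $\LE_8$, $\LF_4$ or $\LG_2$, and let the
closed subgroup $H\subseteq L\times L$ act polarly on~$L$. Then either the
orbits are finite or the action is hyperpolar. In the latter case, $H$ is a
symmetric subgroup of $L\times L$ whenever the cohomogeneity is greater than
two.
\end{theorem}

The exclusion of finite orbits from the last assertion is tacit in~\cite{exc}.
The trivial group shows that it is needed.

The original proof descends through the subgroups of $L\times L$ and examines
their slice representations one by one. It depends on the classifications of
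polar representations, of hyperpolar actions~\cite{hyperpolar} and of polar
actions on symmetric spaces of type~I~\cite{polar}. The first assertion is a
case of Biliotti's conjecture~\cite{biliotti} on irreducible compact symmetric
spaces of higher rank. Lytchak~\cite{lytchak} proved the conjecture in
cohomogeneity at least three, even for polar foliations, using Wilking's dual
foliations and the classification of spherical buildings. Kollross and
Lytchak~\cite{kl} completed the proof for actions, quoting~\cite{exc} for the
exceptional groups. Recently Wiesendorf~\cite{wiesendorf} settled the case of
foliations of codimension two, by means of Lytchak's decomposition theorem and
dual foliations. These later works do not reprove the second assertion of
Theorem~\ref{ThmMain}.

Our argument takes place in the tangent space at one regular point. We show
that if a {\em complex} normal vector commutes with a complex tangent vector of
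the orbit, then so does its conjugate (Lemma~\ref{LmConj}). A nonflat section
has a nonzero nilpotent complex tangent vector, and applying the lemma to it
gives the first assertion in a few lines. For the second assertion we use
Cartan's list of symmetric spaces, a dimension bound from Dynkin's list of
maximal subalgebras, and Oni\v{s}\v{c}ik's list of factorizations. All three
are also used in~\cite{exc}. No classification of polar or hyperpolar actions
or representations enters.

Several ingredients have antecedents. Formula~(\ref{Polar}) below is the usual
polarity criterion~\cite{gorodski,polar}. The closest relative of
Lemma~\ref{LmConj} is in~\cite[Sections~3 and~4]{wiesendorf}. There a vanishing
property of shape operators, which goes back to Liu and
Radeschi~\cite[Lemma~4.2]{lr}, is combined with the Ricci equation to compare
the kernels of real Jacobi operators along a two-dimensional spherical section.
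The two steps in our proof of the lemma are complex algebraic forms of these
two facts. What seems to be new is the passage to nilpotent vectors, which
makes all global arguments unnecessary. Lemma~\ref{LmSame} is a case of the
orbit maximality of hyperpolar actions, due to Heintze and
Liu~\cite[Corollary~D]{hl}, and we prove it by linear algebra. Passing to a
pair of maximal subalgebras and counting dimensions is the method
of~\cite{hyperpolar,exc}.

Section~\ref{Prelim} fixes notation. The first assertion of
Theorem~\ref{ThmMain} is proved in Section~\ref{Flat} and the second in
Sections~\ref{Subactions}--\ref{High}.


\section{Preliminaries}\label{Prelim}

\paragraph{\bf Notation.}
We write $\fl$ and $\fh$ for the Lie algebras of $L$ and $H$. The invariant
scalar product on $\fl$ is extended complex bilinearly to $\fl_\C$, and
$\|x\|^2=\ip{x}{\bar x}$. For $X=(X_1,X_2)$ in $\fl\times\fl$ or in its
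complexification, put $X^\pm=X_1\pm X_2$. Then
\begin{equation}\label{Bracket}
2[X,Y]^-=[X^+,Y^-]+[X^-,Y^+],\qquad
2[X,Y]^+=[X^+,Y^+]+[X^-,Y^-].
\end{equation}

Throughout, $H$ acts polarly. After conjugating $H$, we may assume that the
identity $e\in L$ lies in a principal orbit and in a section~$\Sigma$. Sections
are totally geodesic, and $\nu=T_e\Sigma\subseteq\fl$ is the full normal space
of the orbit~\cite{pt}. Thus $[[\nu,\nu],\nu]\subseteq\nu$, the section is flat
if and only if $[\nu,\nu]=0$, and
\begin{equation}\label{Tangent}
\nu^\perp=\{X^-\mid X\in\fh\}.
\end{equation}
The Killing field of $X\in\fh$ is dual to the one-form
$\ip{X_1}{dg\,g^{-1}}-\ip{X_2}{g^{-1}dg}$. This form pulls back to zero
on~$\Sigma$, and hence so does its differential. By the Maurer--Cartan
equations, the differential at $e$ is $(v,w)\mapsto\ip{X^+}{[v,w]}$. Therefore
\begin{equation}\label{Polar}
X^+\perp[\nu,\nu]\quad\text{for all }X\in\fh.
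\end{equation}

Simplicity of $\fl$ will often be used in the following form. If
$\fm\subsetneq\fl$ is a subalgebra, then
\begin{equation}\label{Faithful}
\{y\in\fm\mid[y,\fm^\perp]=0\}=0.
\end{equation}
Indeed, this set is an ideal of $\fm$ that commutes with $\fm^\perp$, so it is
a proper ideal of~$\fl$.


\section{Flatness of sections}\label{Flat}

In this section and the next, $L$ need not be exceptional.

\begin{lemma}\label{LmConj}
Let $\zeta\in\nu_\C$ and $x\in(\nu^\perp)_\C$. If $[\zeta,x]=0$, then
$[\bar\zeta,x]=0$.
\end{lemma}

\begin{proof}
Choose $X\in\fh_\C$ with $X^-=x$. For every $Y\in\fh$, formulas (\ref{Tangent})
and (\ref{Bracket}) give
\[
0=2\ip{\zeta}{[X,Y]^-}=\ip{[\zeta,X^+]}{Y^-}+\ip{[\zeta,x]}{Y^+}
=\ip{[\zeta,X^+]}{Y^-}.
\]
So $[\zeta,X^+]$ is orthogonal to $\nu^\perp$. It is also orthogonal to $\nu$,
since for $w\in\nu$ we have $\ip{[\zeta,X^+]}{w}=-\ip{X^+}{[\zeta,w]}=0$
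by~(\ref{Polar}). Hence $\zeta$ commutes with both $X^+$ and~$X^-$.

By invariance and the Jacobi identity, every $y\in\fl_\C$ satisfies
\[
\|[\zeta,y]\|^2-\|[\bar\zeta,y]\|^2=\ip{[\zeta,\bar\zeta]}{[y,\bar y]}.
\]
Add these identities for $y=X^+$ and $y=X^-$. Since $[X,\bar X]\in\fh_\C$, we
obtain from (\ref{Bracket}) and (\ref{Polar}) that
\[
-\|[\bar\zeta,X^+]\|^2-\|[\bar\zeta,x]\|^2
=2\ip{[\zeta,\bar\zeta]}{[X,\bar X]^+}=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{PropFlat}
If $\rk L\ge2$, then $[\nu,\nu]=0$ or $\nu=\fl$. In other words, the action is
hyperpolar or has finite orbits.
\end{proposition}

\begin{proof}
Put $\fq=[\nu,\nu]$ and let $\fm$ be the subalgebra $\fq+\nu$. Suppose that
$\xi=[v,w]\ne0$ for some $v,w\in\nu$. The skew operator $\ad\xi$ preserves
$\nu$ and is nonzero there, because $\ip{[\xi,v]}{w}=\|\xi\|^2$. So it has an
eigenvector $\zeta\in\nu_\C$ with nonzero eigenvalue. Then $\ad\zeta$ shifts
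the eigenvalues of $\ad\xi$ by a nonzero constant and is therefore nilpotent.

Let $N$ be the restriction of $\ad\zeta$ to the invariant subspace
$(\fm^\perp)_\C\subseteq(\nu^\perp)_\C$. Its Hermitian adjoint $N^*$ is the
restriction of $-\ad\bar\zeta$. Lemma~\ref{LmConj} gives
$\ker N\subseteq\ker N^*$, so $\ker N\cap\im N=0$. As $N$ is nilpotent, $N=0$.
Thus the real and imaginary parts of $\zeta$ commute with $\fm^\perp$, and
(\ref{Faithful}) forces $\fm=\fl$.

Now $\fq\cap\nu$ is an ideal of $\fl$. If it is nonzero, then $\nu=\fl$ and we
are done. Otherwise $\fl=\fq\oplus\nu$ is the eigenspace decomposition of an
involutive automorphism, and in particular it is orthogonal. By (\ref{Tangent})
and (\ref{Polar}), every $X\in\fh$ has $X^-\in\fq$ and $X^+\in\nu$. For
$X,Y\in\fh$, formula (\ref{Bracket}) then puts both $[X,Y]^-$ and $[X,Y]^+$ in
$\fq\cap\nu=0$. So $\{X_1\mid X\in\fh\}$ is an abelian subalgebra of~$\fl$. It
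projects onto $\fq$, since $2X_1=X^-+X^+$, whence $\dim\fq\le\rk L$. For
generic $v\in\nu$ the kernel of $\ad v\colon\nu\to\fq$ is abelian, so
$\dim\nu\le2\rk L$. Thus $\dim L\le3\rk L$. This means that every positive root
is simple, which is impossible for $\rk L\ge2$.
\end{proof}

This proves the first assertion of Theorem~\ref{ThmMain}.


\section{Hyperpolar subactions}\label{Subactions}

From now on the action is hyperpolar, and we write $\fa$ for the abelian
subalgebra~$\nu$.

\begin{lemma}\label{LmSame}
Let $\fk_1,\fk_2\subset\fl$ be subalgebras with $\fh\subseteq\fk_1\times\fk_2$
and $\fk_1+\fk_2\ne\fl$. Then $\fk_1+\fk_2=\fa^\perp$.
\end{lemma}

\begin{proof}
By (\ref{Tangent}) we have $\fa^\perp\subseteq\fk_1+\fk_2$. So there is a
nonzero $v\in\fa$ orthogonal to $\fk_1+\fk_2$, and it suffices to show that
every $u\in\fa\cap(\fk_1+\fk_2)$ is zero.

Let $\fz\supseteq\fa$ be the centralizer of $v$, let $S=\fz^\perp$, and let $D$
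be the invertible skew operator $\ad v|_S$. Let $\Lambda_i$ be the orthogonal
projection of $\fk_i$ to~$S$. Since $v\perp[\fk_i,\fk_i]$, we have
$D\Lambda_i\perp\Lambda_i$, and so $2\dim\Lambda_i\le\dim S$. On the other hand
$S\subseteq\fa^\perp\subseteq\fk_1+\fk_2$. It follows that
\begin{equation}\label{Split}
S=\Lambda_1\oplus\Lambda_2,
\end{equation}
and that $D\Lambda_i$ is the orthogonal complement of $\Lambda_i$ in~$S$.

Write $u=u_1+u_2$ with $u_i\in\fk_i$. As $u\in\fz$, (\ref{Split}) shows that
$u_i\in\fz$. Hence $U_i=\ad u_i|_S$ commutes with $D$ and
preserves~$\Lambda_i$. Put $U=U_1+U_2$. Given $x,y\in\Lambda_1$, choose
$X,Y\in\fh$ with $X^-=x$ and $Y^-=y$. By (\ref{Split}) we have
$X_2,Y_2\in\fz$, and so
\[
[X,Y]^-=[x,y]+[x,Y_2]+[X_2,y]\in[x,y]+S.
\]
Since $u$ is orthogonal to $[X,Y]^-$ and to $S$, we get
$\ip{Ux}{y}=\ip{u}{[x,y]}=0$. Thus $D^{-1}U$ preserves $\Lambda_1$. By symmetry
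it also preserves~$\Lambda_2$.

Let $D=IP$ be the polar decomposition. Here $I$ is an orthogonal complex
structure, $P$ is positive definite, and both commute with $D$, $U_1$
and~$U_2$. If $x$ and $Ix$ lie in $\Lambda_i$, then
$\ip{Px}{x}=\ip{Dx}{Ix}=0$, so $x=0$. Hence $S=\Lambda_i\oplus I\Lambda_i$. The
operator $U_iUP^{-1}=(U_iD^{-1}U)I$ maps each of these summands into the other,
so its trace is zero. Summing over $i$ gives $\tr(U^2P^{-1})=0$. Since $U$ is
skew, $U=0$, and $u=0$ follows from (\ref{Faithful}) applied to~$\fz$.
\end{proof}


\section{Subalgebras of the exceptional Lie algebras}\label{Subalgebras}

We need three classical facts about compact Lie algebras. The {\em rank}~$r$ of
a symmetric pair $(\fl,\fk)$ is the common dimension of the maximal abelian
subspaces of~$\fk^\perp$.

\begin{enumerate}
\item[(C)] (Cartan, see \cite[Ch.~X]{helgason}.) Up to conjugacy, the proper
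symmetric subalgebras of $\ff_4$, $\fe_6$, $\fe_7$, $\fe_8$ with $r\ge3$ are
those in Table~\ref{TSym}. There are no others in~$\fe_7$.

\item[(D)] (Dynkin~\cite{dynkin}.) A nonsymmetric maximal subalgebra of
$\ff_4$, $\fe_6$, $\fe_7$, $\fe_8$ has dimension at most $17$, $24$, $43$,
$86$, respectively, with one exception. The exception is
$\ff_4\oplus\fsp(1)\subset\fe_7$, of dimension $55$, whose orthogonal
complement is the module $\R^{26}\otimes\R^3$.

\item[(O)] (Oni\v{s}\v{c}ik~\cite{oniscik}, see also \cite[Table~1]{kl}.)
Neither an exceptional simple Lie algebra nor $\fsp(n)$ is the sum of two
proper subalgebras. If $\fsu(6)$, $\fsu(8)$, $\fso(12)$ or $\fso(16)$ is such a
sum, then both summands have dimension at least~$21$.
\end{enumerate}

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$\fl$ & $\dim\fl$ & $\fk$ & $\dim\fk$ & $r$\\ \hline\hline
$\ff_4$ & $52$ & $\fsp(3)\oplus\fsp(1)$ & $24$ & $4$\\ \hline
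$\fe_6$ & $78$ & $\fsp(4)$ & $36$ & $6$\\
 & & $\fsu(6)\oplus\fsp(1)$ & $38$ & $4$\\ \hline
$\fe_7$ & $133$ & $\fsu(8)$ & $63$ & $7$\\
 & & $\fso(12)\oplus\fsp(1)$ & $69$ & $4$\\
 & & $\fe_6\oplus\R$ & $79$ & $3$\\ \hline
$\fe_8$ & $248$ & $\fso(16)$ & $120$ & $8$\\
 & & $\fe_7\oplus\fsp(1)$ & $136$ & $4$\\ \hline
\end{tabular}
\end{center}
\caption{Exceptional symmetric pairs of rank at least three.}\label{TSym}
\end{table}

The small ideals in the table can be treated together.

\begin{lemma}\label{LmSmall}
Let $\fk$ be an entry of Table~\ref{TSym} with an ideal $\fd=\fsp(1)$ or
$\fd=\R$. Let $\fa\subseteq\fk^\perp$ be abelian with $\dim\fa\ge3$. Then the
orthogonal projection from the centralizer of $\fa$ in $\fl$ to $\fd$ is not
surjective.
\end{lemma}

\begin{proof}
Scale the metric so that long roots have length one. Then $\fd$ is spanned by
elements $J$ such that $\ad J$ is a complex structure on $\fk^\perp$ and
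$\|J\|^2=r$. Indeed, $\fsp(1)$ is the three-dimensional subalgebra of a long
root $\theta$, and the coroot $\theta^\vee$ has eigenvalues $\pm i$ on
$\fk^\perp$~\cite{wolf}. We take for $J$ the conjugates of $\theta^\vee$ in
$\fd$, so that $\|J\|^2=4$. For $\fe_6\oplus\R$, let $J$ be the complex
structure of the Hermitian symmetric space. Here $\tr(\ad J)^2=-54$ and
$\tr(\ad\theta^\vee)^2=-(64+8)$, so $\|J\|^2=4\cdot54/72=3$.

Extend $\fa$ to a maximal abelian subspace $\fa'$ of $\fk^\perp$, with
orthonormal basis $v_1,\dots,v_r$. Extend $\fa'$ to a Cartan subalgebra $\ft$
of $\fl$, and regard the roots as vectors in~$\ft$. The symmetric operator
$C=-\sum_j(\ad v_j)^2$ vanishes on~$\ft$. On the root plane of $\pm\alpha$ it
is the scalar $\sum_j\ip{\alpha}{v_j}^2\le1$, and equality requires
$\alpha\in\fa'$. Since
\[
\ip{CJ}{J}=\sum_j\|[v_j,J]\|^2=r=\|J\|^2,
\]
we have $CJ=J$. Thus $\fd$ lies in the sum of the root planes with
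$\alpha\in\fa'$. The centralizer of $\fa$ is the sum of $\ft$ and the root
planes with $\alpha\perp\fa$. As $\dim(\fa'\cap\fa^\perp)\le r-3\le1$, the two
sums share at most $r-3$ root planes. So the projection has rank at most
$2(r-3)$, which is less than $\dim\fd$ in both cases.
\end{proof}


\section{Actions of cohomogeneity greater than two}\label{High}

\begin{proof}[Proof of the second assertion of Theorem~\ref{ThmMain}]
Let $k=\dim\fa\ge3$. Since $k\le\rk L$, the type of $L$ is not~$\LG_2$.

Suppose that $\fh$ projects onto a factor of $\fl\times\fl$, say the first.
Then $\fh\cap(\fl\times0)$ is an ideal of $\fl\times0$, and it is zero because
the action is not transitive. So the second projection is injective on $\fh$,
and $\fh$ is the graph of an automorphism $\sigma$ of~$\fl$. This graph is the
fixed point set of the involution $(x,y)\mapsto(\sigma^{-1}y,\sigma x)$.

We may therefore assume that $\fh\subseteq\hat\fh=\fk_1\times\fk_2$, where
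$\fk_1,\fk_2\subset\fl$ are maximal subalgebras. By (O) and Lemma~\ref{LmSame}
we have $\fk_1+\fk_2=\fa^\perp$. Put $\fc=\fk_1\cap\fk_2$ and
$\Delta\fc=\{(x,x)\mid x\in\fc\}$. The map $X\mapsto X^-$ sends both $\fh$ and
$\hat\fh$ onto $\fa^\perp$, and its kernel on $\hat\fh$ is $\Delta\fc$. Hence
\begin{equation}\label{Sum}
\hat\fh=\fh+\Delta\fc,\qquad
\dim\fc=\dim\fk_1+\dim\fk_2-\dim\fl+k.
\end{equation}
Moreover, $\fc$ centralizes $\fa$. Indeed, it preserves $\fk_1+\fk_2$ and hence
$\fa$, while $[\fc,\fa]\perp\fa$ because $\fa$ is abelian. It remains to show
that $\fk_1$ and $\fk_2$ are symmetric and that $\fh=\hat\fh$.

\medskip
\paragraph{\em The subalgebras $\fk_i$ are symmetric.}
If $\fk_i$ is symmetric, then it appears in Table~\ref{TSym}, because
$\fa\subseteq\fk_i^\perp$. Together with (D), this gives
$\dim\fk_i\le24$, $38$, $79$, $136$ for $\fl=\ff_4$, $\fe_6$, $\fe_7$, $\fe_8$,
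respectively. Since
\[
\dim\fk_1+\dim\fk_2\ge\dim L-\rk L=48,\ 72,\ 126,\ 240,
\]
it follows that $\dim\fk_i\ge24$, $34$, $47$, $104$. By (D), we only have to
exclude the case where, say, $\fk_1=\ff_4\oplus\fsp(1)\subset\fe_7$. In that
case $\dim\fk_2\ge71$, so $\fk_2=\fe_6\oplus\R$ and $k=3$. By (\ref{Sum}),
$\dim\fc=4$.

Let $K_2\subset L$ be the connected subgroup with Lie algebra~$\fk_2$. By (D),
the centralizer of a nonzero element of $\fsp(1)\subset\fk_1$ has dimension
$52+1+26=79$. By (C) and (D), it is conjugate to~$\fk_2$. So $\LF_4$ fixes a
point of $L/K_2$, and the tangent space there is the module
$\R^2\oplus\R^{26}\oplus\R^{26}$, with $\R^2$ trivial. Recall that every vector
of $\R^{26}$ is fixed by a conjugate of ${\rm Spin}(8)\subset\LF_4$, and that
under this group $\R^{26}$ splits into a trivial plane and three
$8$-dimensional modules~\cite{adams}. The ${\rm Spin}(8)$-orbits in $\R^{26}$
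therefore have dimension at most~$21$. So every vector of the tangent space is
fixed by a subgroup of $\LF_4$ of dimension at least $28-21=7$. Via the
exponential map, the same holds for every point of $L/K_2$. At the point $eK_2$
this gives $\dim\fc\ge7$, a contradiction.

\medskip
\paragraph{\em The equality $\fh=\hat\fh$.}
Both $\fk_i$ now appear in Table~\ref{TSym}, and $k$ is at most the smaller of
their two values of~$r$. By (\ref{Sum}) we have $\dim\fc\le18$, except that
only $\dim\fc\le28$ is guaranteed if both $\fk_i$ are of type $\fe_6\oplus\R$
or both are of type $\fe_7\oplus\fsp(1)$.

For a simple ideal $\fd$ of $\hat\fh$, let $p_\fd\colon\hat\fh\to\fd$ be the
projection and put $\fc_\fd=p_\fd(\Delta\fc)$. Then $\fc_\fd\ne\fd$. For
$\fd=\fsp(1)$ this follows from Lemma~\ref{LmSmall}, and for the other ideals
from the bounds on $\dim\fc$. These bounds and (O) now show that
\begin{equation}\label{NoSum}
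\fc_\fd+\mathfrak b\ne\fd\quad
\text{for every proper subalgebra }\mathfrak b\subset\fd.
\end{equation}
By (\ref{Sum}) and (\ref{NoSum}), $p_\fd(\fh)=\fd$. As $\fh$ is reductive, it
has a simple ideal $\fh_\fd$ which $p_\fd$ maps isomorphically onto $\fd$, and
$p_\fd$ vanishes on the complementary ideal.

Suppose that $\fh_\fd=\fh_{\fd'}$ for two simple ideals $\fd\ne\fd'$. Then
there is an isomorphism $\varphi\colon\fd'\to\fd$ such that the surjective
linear map $p_\fd-\varphi\circ p_{\fd'}\colon\hat\fh\to\fd$ vanishes on~$\fh$.
By (\ref{Sum}) this gives $\fd=\fc_\fd+\varphi(\fc_{\fd'})$,
contradicting~(\ref{NoSum}). So the ideals $\fh_\fd$ are pairwise distinct, and
a comparison of dimensions shows that their sum is $[\hat\fh,\hat\fh]$.

Finally, $\fc$ is orthogonal to the centre of each $\fk_i$, by
Lemma~\ref{LmSmall}. Hence $\Delta\fc\subseteq[\hat\fh,\hat\fh]\subseteq\fh$,
and (\ref{Sum}) gives $\fh=\fk_1\times\fk_2$. This is the fixed point set of
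the product of the involutions defining $\fk_1$ and~$\fk_2$.
\end{proof}


\end{document}
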